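\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcounter{pphcounter}[section]
\renewcommand{\thepphcounter}{\thesection.\arabic{pphcounter}}
\newcommand{\pph}{\par\bigskip\refstepcounter{pphcounter}\textbf{\thepphcounter.} }
\newcommand{\prf}{\par\medskip\textbf{Proof.} }
\newcommand{\step}[1]{\par\smallskip\textbf{Step #1.} }
\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\hG}{\widehat{\Gamma}}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{AP\'ERY LIMITS IN REAL DIMENSION}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

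\begin{abstract}
We compute all Ap\'ery constants of the Grassmannians $G(k,N)$, with $N$ allowed to be a real number. For $N\ge 2k-1$ they are the Taylor coefficients of the gamma class. The range is sharp: for every non-integral positive $N<2k-1$ the first Ap\'ery ratio grows like $(\log n)^2$. Golyshev's sine formula, which he expected to hold for all $N$, holds for $N\ge3$ and turns into a cotangent formula for $0<N<3$. We also show that the Ap\'ery limits of every flag variety exist and are given by its gamma class, and we exhibit a Fano fivefold with a divergent Ap\'ery ratio.
\end{abstract}

\maketitle

\section{Ap\'ery limits for Grassmannians of real dimension}

When does the ratio of two solutions of a quantum recurrence converge, and how much geometry is needed for the limit to be a zeta value? Golyshev \cite{Gol09} computed such limits for five Mukai threefolds. Two of his five computations rest on a theorem about Grassmannians: for every integer $N\ge5$, the Ap\'ery constant of $G(2,N)$ is $6\zeta(2)/(N^2(N+1))$. We extend this theorem to all Ap\'ery constants of $G(k,N)$ and to real values of $N$, and we find where it stops being true.

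\pph \textbf{Ap\'ery limits.} \label{intro}
Let $X$ be a Fano manifold of index $r$, with $J$--function
$$J(t)=t^{c_1(X)}\sum_{n\ge0}J_nt^{rn}.$$
Call an even homology class $\gamma$ \emph{primitive} if $c_1(X)\cap\gamma=0$. Its \emph{Ap\'ery limit} is the limit of $\langle\gamma,J_n\rangle/\langle\pt,J_n\rangle$. Galkin \cite[Conj.~1.3]{Gal16} conjectured that it is a polynomial in zeta values and Euler's constant. Galkin and Iritani \cite[Conj.~3.11]{GI19} proposed the more precise Gamma conjecture~I$'$:
\begin{equation}\label{Iprime}
\lim_{n\to\infty}\frac{\langle\gamma,J_n\rangle}{\langle\pt,J_n\rangle}=\langle\gamma,\hG_X\rangle,
\qquad \hG_X=\prod\Gamma(1+\delta_i),
\end{equation}
where the $\delta_i$ are the Chern roots of $X$.

The continuous counterpart of \eqref{Iprime}, with $t\to+\infty$ in place of $n\to\infty$, is Gamma conjecture~I. It was proved for Grassmannians by Galkin, Golyshev and Iritani \cite{GGI16}, for threefolds of Picard rank one by Golyshev and Zagier \cite{GZ16}, and for flag varieties by Chow \cite{Cho25}. Together with a spectral condition called Property $\OO$, it gives \eqref{Iprime} along a subsequence \cite[Thm.~3.7.1]{GGI16}. The full limit was known under a further hypothesis on the growth of $\langle\pt,J_n\rangle$, which holds in the presence of a suitable Laurent polynomial mirror with nonnegative coefficients \cite[3.12, 3.13]{GI19}. For Grassmannians with integral $N$, therefore, \eqref{Iprime} should be regarded as known. The passage from discrete to continuous asymptotics is studied in \cite{Hau25}, and Ap\'ery limits are interpreted through higher normal functions in \cite{GKS20}.

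\pph \textbf{Real dimension.}
Both sides of \eqref{Iprime} for $G(k,N)$ are built from polynomials in $N$, so the question makes sense for real $N$. There is then no variety, and no differential equation of finite order whose monodromy one could use. Golyshev, van Straten and Zagier \cite{GSZ19} proposed interpolating the gamma conjectures in this way.

Our main result, Theorem \ref{main}, says that \eqref{Iprime} holds for all real $N\ge2k-1$ and fails for all non-integral $N$ with $0<N<2k-1$. In the second range we determine the asymptotics as well: the gamma class is replaced by a confluent hypergeometric function of a matrix argument, on the scale $1/\log n$. The continuous limit survives down to $N>2k-2$ (Corollary \ref{continuous}), so the discrete and the continuous statements are not equivalent.

\pph \textbf{Deresonating.}
Golyshev obtains his constant by perturbing the exponents of a hypergeometric equation. The key step is a \emph{sine formula} for the perturbed limit. He sketches its proof for even $N$ and expects it to hold for all nonnegative real $N$ \cite[4.4]{Gol09}. Theorem \ref{sine} settles the question for every $N>0$. The formula is true for $N\ge3$, and for $0<N<3$ the limit is a ratio of cotangents instead.

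A footnote of \cite{Gol09} records Zagier's suggestion to approach the sine formula by Poisson summation. We follow it, in the Abel--Plana form that is classically used for the series $\sum t^d/d!^N$ (\cite[Ch.~8]{Olv74}, \cite{Ger12}). Each hypergeometric series splits into finitely many exponential modes and a small boundary term. In a Wronskian the largest contributions cancel. What is left is a competition between $k$ modes, which produce the sines, and fewer modes multiplied by boundary terms. The two have the same exponential size at $N=2k-1$.

\pph \textbf{Fano manifolds.}
One would most like to have \eqref{Iprime} for every Fano manifold. In Section \ref{fano} we remove the growth hypothesis of \ref{intro}, and obtain \eqref{Iprime} with an exponential error term for all flag varieties. We then show that \eqref{Iprime} and Galkin's conjecture are false in general. The example is a variant of the counterexamples to Gamma conjecture~I in \cite{GHIKLS24}. We do not decide the case of general Fano manifolds of Picard rank one. Nor do we reprove Golyshev's constant $\frac13L(\chi_3,3)$ for $V_{18}$, which does not come from a primitive class.

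\medskip
Throughout, $\ii=\sqrt{-1}$. Powers of $\Gamma$ are defined by the branch of $\log\Gamma$ on $\C\setminus(-\infty,0]$ that is real on the positive axis.

\section{Constructing the Wronskians}

Fix an integer $k\ge2$ and a real number $N>0$. For $x=(x_1,\dots,x_k)$ put
$$\Delta(x)=\prod_{i<i'}(x_i-x_{i'}),\qquad \sigma=\sum x_i,\qquad p_2=\sum x_i^2 .$$

\pph The Ap\'ery ratios are obtained as follows.

\step{1} Choose a \emph{weight} of order $N$. This is a function $f$, holomorphic on a neighbourhood of the half-plane $\Re s\ge-1/2$, such that
$$f(s)=\Gamma(1+s)^{-N}\bigl(1+O(1/s)\bigr)$$
as $s\to\infty$ in that half-plane.

\step{2} For a complex number $x$ with $|x|<1/2$, form the entire function of $\tau$
$$S_x(\tau)=\sum_{d\ge0}f(d+x)\,e^{(d+x)\tau}.$$

\step{3} Take the Wronskian of $k$ such series:
$$W(x;\tau)=\det\bigl(S_{x_i}^{(k-q)}(\tau)\bigr)_{1\le i,q\le k}=\sum_{n\ge0}W_n(x)e^{(n+\sigma)\tau},$$
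$$W_n(x)=\sum_{d_1+\dots+d_k=n}\Delta(x+d)\prod_if(d_i+x_i).$$
The function $W_n$ is antisymmetric, hence divisible by $\Delta$.

\step{4} For the weight $f(s)=\Gamma(1+s)^{-N}$ put
\begin{equation}\label{Jn}
J_n(x)=(-1)^{(k-1)n}\,\frac{W_n(x)}{\Delta(x)}\prod_i\Gamma(1+x_i)^N,
\end{equation}
$$\hG_{k,N}(x)=\prod_i\Gamma(1+x_i)^N\prod_{i<i'}\frac{\sin\pi(x_i-x_{i'})}{\pi(x_i-x_{i'})}.$$
The Taylor coefficients of $J_n$ lie in $\Q[N]$. Suppose that $N>k$ is an integer and that the $x_i$ are the Chern roots of the dual tautological bundle. Then $J_n(x)$ is the $n$--th coefficient of the $J$--function of $G(k,N)$ by \cite{BCK05}, and $\hG_{k,N}$ is the gamma class.

\step{5} Primitive classes annihilate the multiples of $\sigma$, so restrict to
$$\UU=\{x:\ \sigma=0,\ |x_i|<1/2\}.$$
The Ap\'ery ratios are the Taylor coefficients of $J_n(x)/J_n(0)$ on $\UU$. The first of them is $b_n/a_n$, where
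$$J_n(x)=a_n+\tfrac12b_n\,p_2+(\text{terms of degree}\ge3)\qquad\text{on }\UU .$$

\pph \textbf{Theorem.} \label{main}
\begin{enumerate}
\item Let $N\ge2k-1$. Then $a_n\ne0$ for large $n$, and
$$\lim_{n\to\infty}\frac{J_n(x)}{a_n}=\hG_{k,N}(x)$$
locally uniformly on $\UU$. The error is $O(\eta^n)$ with some $\eta<1$ if $N>2k-1$, and $O(n^{-1/2})$ if $N=2k-1$. In particular all Ap\'ery limits exist, and $b_n/a_n\to(N-2k)\zeta(2)$.

\item Let $0<N<2k-1$ with $N\notin\Z$. Put $j=\max\bigl(1,\lfloor(N+1)/2\rfloor\bigr)$ and $\kappa=k-N$. Then $a_n\neq0$ for large $n$, and
$$\lim_{n\to\infty}\frac1{a_n}J_n\Bigl(\frac{z}{N\log n}\Bigr)=\sum_\lambda\frac{s_\lambda(1^{k-j})\,s_\lambda(z)}{\prod_{(i,i')\in\lambda}(\kappa+i'-i)}$$
locally uniformly on the hyperplane $\sum z_i=0$. Here $\lambda$ runs over all partitions and $s_\lambda$ is the Schur polynomial. In particular the first Ap\'ery ratio diverges:
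$$\frac{b_n}{a_n}\sim\frac{(k-j)(j-N)}{\kappa(\kappa^2-1)}\,(N\log n)^2 .$$
\end{enumerate}

The series in (ii) is the matrix-argument function ${}_1F_1(k-j;k-N;z)$. If $N$ is an integer with $k<N<2k-1$, then $G(k,N)=G(N-k,N)$ is a projective space or is covered by (i).

\pph \textbf{Corollary.} Let $k=2$. For real $N\ge3$ the Ap\'ery limits are the Taylor coefficients of $(\pi y/\sin\pi y)^{N-1}\cos\pi y$, and for $N\ne4$
$$\lim_{n\to\infty}\frac{b_n}{b_1a_n}=\frac{6}{N(N+1)}\,\zeta(2).$$
For non-integral $0<N<3$ one has $b_n/a_n\sim(N\log n)^2/((N-2)(N-3))$.

\medskip
\textbf{Proof of the corollary.} Put $x=(y,-y)$ and $g(y)=(1+2y)(1+y)^{-N}$. Then
$$J_1=\frac{g(-y)-g(y)}{2y}=N-2+\frac{N(N+1)(N-4)}6\,y^2+\dots$$
This gives $b_1$, and Theorem \ref{main} gives the rest. \qed

\medskip
For integral $N\ge5$ this is \cite[Thm.~4.1]{Gol09}. The additional factor $1/N$ there comes from the normalization of the regularized solutions.

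\pph \textbf{Theorem.} \label{sine}
Let $\alpha,\beta\in\C$ with $0<|\alpha|,|\beta|<1/2$. Let $k=2$, and take the weight
\begin{equation}\label{fab}
f(s)=\frac1{\Gamma(1+s+\alpha)\Gamma(1+s-\alpha)\Gamma(1+s+\beta)\Gamma(1+s-\beta)\Gamma(1+s)^{N-4}} .
\end{equation}
Then
$$\lim_{n\to\infty}\frac{W_n(\alpha,-\alpha)}{W_n(\beta,-\beta)}=
\begin{cases}
\sin2\pi\alpha\,/\sin2\pi\beta&\text{if }N\ge3,\\
\cot\pi\alpha\,/\cot\pi\beta&\text{if }0<N<3.
\end{cases}$$

With $(\alpha,\beta)=(e,u)$, the ratio on the left is the ratio $r_e^{(n)}/r_u^{(n)}$ of \cite[4.3]{Gol09}. The two values on the right agree only when $\sin^2\pi\alpha=\sin^2\pi\beta$, that is, when $\alpha=\pm\beta$.

\section{Modes and boundary terms}

Let $f$ be any weight. Write $\tau=L+\ii\phi$ and $\rho=e^{L/N}$. Estimates are for $L\to+\infty$. They are uniform for bounded $\phi$ and for $x$ in compact subsets of its domain.

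For $\Re s\ge-1/2$ and $|s|\ge1$, Stirling's formula gives
\begin{equation}\label{stirling}
f(s)=(2\pi s)^{-N/2}e^{Ns(1-\log s)}\bigl(1+O(1/s)\bigr),
\end{equation}
and therefore
\begin{equation}\label{bound}
f(s)=O\Bigl(\exp\bigl(\tfrac{\pi N}2|\Im s|-N(\log|s|-1)\Re s\bigr)\Bigr).
\end{equation}
Put
$$\Phi(\tau)=\int_{-1/2}^{\infty}f(s)e^{s\tau}ds,\qquad
h(\phi)=\begin{cases}\cos(\phi/N)&\text{if }|\phi|\le\pi N/2,\\0&\text{otherwise.}\end{cases}$$
The \emph{modes} are the functions $\Phi(\tau+2\pi\ii m)$, $m\in\Z$. They do not depend on $x$.

\pph \textbf{Lemma.} \label{modes} Let $q\ge0$ and $0<\delta<\pi/2$.
\begin{enumerate}
\item For $|\phi|\le N(\pi/2-\delta)$ and $\omega=e^{\tau/N}$,
$$\Phi^{(q)}(\tau)=(2\pi)^{(1-N)/2}N^{-1/2}\,\omega^{q+(1-N)/2}e^{N\omega}\bigl(1+o(1)\bigr).$$
\item For every $\varepsilon>0$, $\ \Phi^{(q)}(\tau)=O\bigl(\exp(N\rho(h(\phi)+\varepsilon))\bigr)$.
\end{enumerate}

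\prf Let $|\theta|\le\pi/2-\delta$. By \eqref{bound} we may integrate along a bounded path from $-1/2$ to $e^{\ii\theta}$, and then along the ray $s=\rho ye^{\ii\theta}$, $y\ge1/\rho$. The bounded path contributes $O(\rho^N)$.

For (i), take $\theta=\phi/N$, so that $s=\omega y$. By \eqref{stirling} the integrand is
$$s^q(2\pi s)^{-N/2}e^{N\omega\,y(1-\log y)}\bigl(1+O(1/s)\bigr).$$
We have $\Re\omega\ge\rho\sin\delta$. The function $y(1-\log y)$ has its unique maximum $1$ at $y=1$, with second derivative $-1$. Laplace's method gives (i).

If $\phi\ge N(\pi/2-\delta)$, take $\theta=\pi/2-\delta$. The real part of the exponent is
$$N\rho y\bigl(\cos\theta\,(1-\log y)-\sin\theta\,(\phi/N-\theta)\bigr)\le N\rho\sin\delta\cdot y(1-\log y).$$
So $\Phi^{(q)}$ is bounded by a power of $\rho$ times $e^{N\rho\sin\delta}$. Negative $\phi$ are treated symmetrically. Together with (i), and with $\delta$ small, this gives (ii). \qed

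\pph \textbf{Lemma.} \label{plana}
Let $m_-\le0\le m_+$ be integers, and let $\phi$ range over a compact set on which
\begin{equation}\label{window}
\phi+2\pi(m_++1)>\pi N/2,\qquad \phi+2\pi(m_--1)<-\pi N/2 .
\end{equation}
Put $E=e^{2\pi\ii(s-x)}$ and $c=-1/2$. Then
$$S_x(\tau)=\sum_{m=m_-}^{m_+}e^{-2\pi\ii mx}\,\Phi(\tau+2\pi\ii m)+R_x(\tau),$$
where the \emph{boundary term} is
\begin{equation}\label{R}
R_x(\tau)=\int_c^{c+\ii\infty}f(s)e^{s\tau}\frac{E^{m_++1}}{1-E}\,ds+\int_c^{c-\ii\infty}f(s)e^{s\tau}\frac{E^{m_-}}{E-1}\,ds .
\end{equation}
Moreover $R_x^{(q)}(\tau)=O(\rho^{-N/2})$ for every $q\ge0$.

\prf Let $\ell_\pm$ be the path from $c$ to $c\pm\ii$ and then horizontally to the right. By the residue theorem,
$$S_x(\tau)=\int_{\ell_+}\frac{f(s)e^{s\tau}}{1-E}\,ds+\int_{\ell_-}\frac{f(s)e^{s\tau}}{E-1}\,ds .$$
Substitute
$$\frac1{1-E}=\sum_{m=0}^{m_+}E^m+\frac{E^{m_++1}}{1-E},\qquad
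\frac1{E-1}=\sum_{m=m_-}^{-1}E^m+\frac{E^{m_-}}{E-1}.$$
The terms $E^m$ have no poles. Moving their paths to the real axis gives the modes. In the two remaining terms, \eqref{bound} and \eqref{window} allow us to turn the paths to the vertical. There the integrands decay exponentially in $|\Im s|$ and carry the factor $e^{cL}=\rho^{-N/2}$. \qed

\pph \textbf{Expanding the Wronskian.}
Lemma \ref{plana} and the Cauchy--Binet formula give
\begin{equation}\label{CB}
W(x;\tau)=\sum_{M,Q}\pm\det\Bigl[\,e^{-2\pi\ii mx_i}\ \Big|\ R^{(q)}_{x_i}(\tau)\Bigr]_{m\in M,\,q\in Q}\
\det\Bigl(\Phi^{(q)}(\tau+2\pi\ii m)\Bigr)_{m\in M,\,q\notin Q}.
\end{equation}
Here $M\subset\{m_-,\dots,m_+\}$ and $Q\subset\{0,\dots,k-1\}$ satisfy $|M|+|Q|=k$. The rows of the left minor are indexed by $i=1,\dots,k$. By the two lemmas, the term $(M,Q)$ is
\begin{equation}\label{crude}
O\bigl(\exp(N\rho(h_M(\phi)+\varepsilon))\bigr),\qquad h_M(\phi)=\sum_{m\in M}h(\phi+2\pi m).
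\end{equation}

Call an integer $l\ge1$ \emph{admissible} if $2(l-1)<N$. For admissible $l$ put
$$M_l=\{1-l,\dots,0\},\qquad T_l=\sum_{m\in M_l}\cos\frac{\pi(l-1+2m)}N=h_{M_l}\bigl(\pi(l-1)\bigr).$$
Near $\phi=\pi(l-1)$ we use the coordinates
\begin{equation}\label{coords}
\phi=\pi(l-1)+N\theta,\qquad w=\rho e^{\ii\theta},\qquad|\theta|\le\delta,
\end{equation}
with $\delta$ small and fixed. For $m\in M_l$, the numbers $e^{(\tau+2\pi\ii m)/N}$ are distinct constant multiples of $w$ with sum $T_lw$, and Lemma \ref{modes}(i) applies to each of them. Hence the right minor in \eqref{CB} for $M=M_l$ is
\begin{equation}\label{minor}
w^{a}e^{NT_lw}\bigl(C+o(1)\bigr),\qquad a=\frac{l(1-N)}2+\sum_{q\notin Q}q,
\end{equation}
with a constant $C$. If the orders $q\notin Q$ are consecutive, then $C$ is a nonzero multiple of a Vandermonde determinant, so $C\neq0$.

\pph \textbf{Lemma.} \label{angles}
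Put $j=\min\bigl(k,\max(1,\lfloor(N+1)/2\rfloor)\bigr)$ and $H(\phi)=\max_{|M|\le k}h_M(\phi)$, the maximum being over subsets of $\Z$. The function $H$ is continuous and $2\pi$--periodic, and its maximum is $T_j$. Modulo $2\pi$ the maximum is attained only at $\phi=\pi(j-1)$, unless $N=2j-1\ge3$. In that case $T_{j-1}=T_j$, and it is also attained at $\phi=\pi(j-2)$.

\prf The function $h$ is continuous, even, compactly supported and nonincreasing in $|\phi|$. So if $H(\phi)>0$, then $H(\phi)=h_M(\phi)$ for a set $M$ of $l\le k$ consecutive integers whose angles $\phi+2\pi m$ all lie in $(-\pi N/2,\pi N/2)$. Such an $l$ is admissible, and $h_M(\phi)=T_l\cos(\bar\phi/N)$, where $\bar\phi$ is the mean of the angles. This is at most $T_l$. Equality requires $\bar\phi=0$, which forces $\phi\equiv\pi(l-1)$ modulo $2\pi$.

If $l\ge2$ is admissible, then $N>2$ and $T_l=\sin(\pi l/N)/\sin(\pi/N)$. Thus
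$$T_l-T_{l-1}=\frac{\cos\bigl(\pi(2l-1)/2N\bigr)}{\cos(\pi/2N)}$$
has the sign of $N-(2l-1)$. The lemma follows. \qed

\pph \textbf{Extracting coefficients.} \label{extract}
Let $j$ be as in Lemma \ref{angles}, and choose $\rho=n/T_j$. For $x\in\UU$,
$$W_n(x)=\frac1{2\pi}\int W(x;\tau)e^{-n\tau}d\phi,$$
the integral being over a period. In the coordinates \eqref{coords} with $T_l=T_j$,
$$w^ae^{NT_lw}e^{-n\tau}=(-1)^{(l-1)n}\rho^{a-Nn}e^{Nn}\cdot e^{\ii a\theta}\exp\bigl(Nn(e^{\ii\theta}-1-\ii\theta)\bigr).$$
Therefore, for real $a$,
\begin{equation}\label{gauss}
\Bigl|\int_{-\delta}^{\delta}w^ae^{NT_lw}e^{-n\tau}d\theta\Bigr|\sim
\int_{-\delta}^{\delta}\bigl|w^ae^{NT_lw}e^{-n\tau}\bigr|\,d\theta\sim
\rho^{a-Nn}e^{Nn}\sqrt{\frac{2\pi}{Nn}} .
\end{equation}
In particular, a factor $1+o(1)$ in the integrand gives a factor $1+o(1)$ in the integral.

Call a quantity \emph{negligible} if it is $O(\exp(N\rho(T_j-\varepsilon)))$ for some $\varepsilon>0$. Its contribution to $W_n$ is exponentially smaller than \eqref{gauss}. By \eqref{crude} and Lemma \ref{angles}, $W$ is negligible outside any fixed neighbourhoods of the maxima of $H$.

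We shall also use a standard consequence of Cauchy's formula. If the $u_n$ are holomorphic and $\Delta u_n=O(\varepsilon_n)$ locally uniformly, then $u_n=O(\varepsilon_n)$ locally uniformly. So our asymptotic formulas may be divided by $\Delta$.

\section{$N\ge2k-1$: the sine cases}

\pph \textbf{Theorem.} \label{vandermonde}
Let $f$ be a weight of order $N\ge2k-1$. There are numbers $I_n$, nonzero for large $n$ and independent of $x$, such that
$$W_n(x)=I_n\Bigl(\prod_{i<i'}\sin\pi(x_i-x_{i'})+O(\varepsilon_n)\Bigr)$$
locally uniformly on $\UU$. Here $\varepsilon_n=\eta^n$ with some $\eta<1$ if $N>2k-1$, and $\varepsilon_n=n^{-1/2}$ if $N=2k-1$.

\pph \textbf{Proof of Theorem \ref{main}(i) and of Theorem \ref{sine} for $N\ge3$.}
For the first, divide by $\Delta(x)$, substitute in \eqref{Jn}, and divide by the value at $x=0$. On $\UU$ one has $\sum_{i<i'}(x_i-x_{i'})^2=kp_2$, so
$$\hG_{k,N}=1+\tfrac12(N-2k)\zeta(2)\,p_2+\dots,$$
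which gives the limit of $b_n/a_n$. For the second, take $x=(\alpha,-\alpha)$ and $x=(\beta,-\beta)$. \qed

\pph \textbf{Proof of Theorem \ref{vandermonde}.} Here $j=k$.
\begin{enumerate}
\item We first work near $\phi=\pi(k-1)$. In this step we use only $N>2k-2$, and we do not assume $\sigma=0$. Take $|m_\pm|$ large in Lemma \ref{plana}.

At $\phi=\pi(k-1)$ the angles $\phi+2\pi m$ with $m\in M_k$ have modulus at most $\pi(k-1)<\pi N/2$. All the other angles have modulus at least $\pi(k+1)$. So $h_M<T_k$ for every $M\ne M_k$ with $|M|\le k$. These inequalities persist for $|\theta|\le\delta$ if $\delta$ is small.

For $M=M_k$ the set $Q$ is empty, and the left minor in \eqref{CB} is, up to sign,
$$\prod_{i<i'}\bigl(e^{2\pi\ii x_i}-e^{2\pi\ii x_{i'}}\bigr)=(2\ii)^{k(k-1)/2}e^{\pi\ii(k-1)\sigma}\prod_{i<i'}\sin\pi(x_i-x_{i'}).$$
Hence, for some $\varepsilon>0$,
\begin{equation}\label{top}
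W(x;\tau)=\Omega(\tau)\,e^{\pi\ii(k-1)\sigma}\prod_{i<i'}\sin\pi(x_i-x_{i'})+O\bigl(e^{N\rho(T_k-\varepsilon)}\bigr).
\end{equation}
The function $\Omega$ does not depend on $x$. By \eqref{minor},
$$\Omega(\tau)=w^{k(k-N)/2}e^{NT_kw}\bigl(C+o(1)\bigr),\qquad C\ne0 .$$

\item Put $I_n=\frac1{2\pi}\int_{|\theta|\le\delta}\Omega(\tau)e^{-n\tau}d\phi$. By \eqref{gauss}, $|I_n|$ is of exact order
$$\rho^{k(k-N)/2-Nn}e^{Nn}n^{-1/2}.$$
If $N>2k-1$, then $H$ has a single maximum. So everything except the first term of \eqref{top} is negligible, and the theorem follows.

\item If $N=2k-1$, there remains a neighbourhood of $\phi=\pi(k-2)$. There \eqref{window} holds with $m_-=2-k$ and $m_+=0$, because $\pi k>\pi N/2$. The terms of \eqref{CB} in which $M$ is a proper subset of $M_{k-1}$ are negligible.

For $M=M_{k-1}$, the left minor contains one column of boundary terms, so it is $O(\rho^{-N/2})$. The right minor is given by \eqref{minor} with
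$$a\le\frac{(k-1)(1-N)}2+\frac{k(k-1)}2 .$$
The total exponent of $\rho$ is thus at most $k(k-N)/2-1/2$. Since $T_{k-1}=T_k$, formula \eqref{gauss} bounds the contribution to $W_n$ by $O(n^{-1/2}|I_n|)$. \qed
\end{enumerate}

\pph \textbf{Corollary.} \label{continuous}
For real $N>2k-2$ and $|x_i|<1/2$,
$$\lim_{t\to+\infty}\frac{t^{\sigma}\sum_nJ_n(x)t^n}{\sum_na_nt^n}=\hG_{k,N}(x).$$

\prf Put $\tau=\log t+\pi\ii(k-1)$ in \eqref{top}. The factor $e^{\pi\ii(k-1)\sigma}$ cancels from both sides. Now divide by $\Omega(\tau)\Delta(x)$ and use \eqref{Jn}. \qed

\section{$N<2k-1$: the boundary cases}

In this section $j<k$, and we put $k'=k-j$. In the cases to be treated $H$ has a single maximum, so it suffices to study $W$ near $\phi=\pi(j-1)$. We have $2j-2<N<2j+2$. Hence \eqref{window} holds there with $m_-=1-j$ and $m_+=0$, and $M_j$ is the whole set of modes.

Let $\HH$ be the contour made of the arc $|v|=K$, $|\arg v|\le3\pi/4$, and of the two rays $\arg v=\pm3\pi/4$, $|v|\ge K$, oriented upwards. Hankel's formula $\frac1{2\pi\ii}\int_\HH v^{-a}e^vdv=1/\Gamma(a)$ shows that, for $|z|<K$,
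$$\psi_a(z):=\frac1{2\pi\ii}\int_\HH\frac{v^ae^v}{v-z}\,dv=\sum_{p\ge0}\frac{z^p}{\Gamma(p+1-a)} .$$

\pph \textbf{Proof of Theorem \ref{main}(ii).} \label{below}
Let $f(s)=\Gamma(1+s)^{-N}$. Put $x_i=z_i/L$ with $|z_i|\le K-1$, where $K>1$ is arbitrary.
\begin{enumerate}
\item The weight is holomorphic off $(-\infty,-1]$. So the decomposition in Lemma \ref{plana} remains valid with $c=-1+K/L$, provided that the integral defining $\Phi$ also starts at $c$. We hold $c$ fixed when differentiating in $\tau$. Each $\Phi^{(q)}$ changes by $O(1)$, so Lemma \ref{modes} and \eqref{minor} are unaffected.

Put $P=d/d\tau+1$. Replacing $d/d\tau$ by $P$ does not change the Wronskian. Formulas \eqref{CB} and \eqref{minor} hold with $P^q$ in place of the $q$--th derivative.

\item We claim that, uniformly for $|z|\le K-1$,
\begin{equation}\label{Rasym}
P^qR_{z/L}(\tau)=-e^{-\tau}L^{-N-q}\bigl(\psi_{N+q}(z)+o(1)\bigr).
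\end{equation}
Applying $P^q$ inserts the factor $(s+1)^q$ in \eqref{R}. Put $s=-1+v/L$. Deform the two paths so that they follow the upper and lower halves of $\HH$ until $|s+1|=1/2$, and then continue vertically. No pole is crossed, because the pole $s=z/L-1$ lies inside the arc. The vertical parts lie in $\Re s<-4/3$. By Stirling's formula and \eqref{window} they contribute $O(e^{-4L/3})$.

On the remaining parts,
$$(s+1)^qf(s)=(v/L)^{N+q}\bigl(1+O(v/L)\bigr),\qquad e^{s\tau}=e^{-\tau}e^{v}\bigl(1+O(v/L)\bigr).$$
The upper and lower kernels in \eqref{R} are
$$\mp\frac{L}{2\pi\ii(v-z)}\bigl(1+O(v/L)\bigr).$$
Since $e^v$ decays exponentially along $\HH$, this gives \eqref{Rasym}.

\item Consider the term of \eqref{CB} with $M=M_j$ and $Q=\{0,\dots,k'-1\}$. In its left minor, column operations replace $e^{2\pi\ii mx_i}$, for $0\le m<j$, by
$$(e^{2\pi\ii x_i}-1)^m=(2\pi\ii/L)^m\bigl(z_i^m+o(1)\bigr).$$
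By \eqref{Rasym} this minor is a nonzero constant times $L^{-b}e^{-k'\tau}(D(z)+o(1))$. Here $b$ is a constant and
$$D(z)=\det\bigl[\,1,\ z_i,\ \dots,\ z_i^{j-1},\ \psi_N(z_i),\ \dots,\ \psi_{N+k'-1}(z_i)\bigr]_{1\le i\le k}.$$
The right minor is \eqref{minor}, with $C\ne0$.

For any other $Q$ with $M=M_j$, the left minor is $O(e^{-k'L})$, and the exponent $a$ in \eqref{minor} drops by at least one. Such terms can be absorbed in the $o(1)$, because $L^b/\rho\to0$. The terms with $M\ne M_j$ are negligible. Since $e^{-\tau}=\pm w^{-N}$, we obtain
$$W(z/L;\tau)=C'L^{-b}w^{a'}e^{NT_jw}\bigl(D(z)+o(1)\bigr)\qquad(|\theta|\le\delta),$$
with constants $C'\ne0$ and $a'$.

Now take $L=N\log(n/T_j)$ and $\sum z_i=0$. By \ref{extract},
\begin{equation}\label{scaled}
W_n(z/L)=I_n\bigl(D(z)+o(1)\bigr),
\end{equation}
where $I_n\ne0$ does not depend on $z$.

\item Expanding the columns of $D$ in powers of $z_i$ gives $D=\pm\Delta\sum_\lambda c_\lambda s_\lambda$. Only partitions with at most $k'$ parts occur, because the first $j$ columns use the exponents $0,\dots,j-1$. With $y_i=\lambda_i+\kappa-i$,
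$$c_\lambda=\det\Bigl(\frac1{\Gamma(y_i+1-q)}\Bigr)_{1\le i\le k',\ 0\le q<k'}=\pm\frac{\Delta(y_1,\dots,y_{k'})}{\prod_i\Gamma(y_i+1)},$$
where the sign does not depend on $\lambda$. Since $N\notin\Z$, we have $c_\emptyset\ne0$. Weyl's dimension formula gives
$$\frac{c_\lambda}{c_\emptyset}=\frac{s_\lambda(1^{k'})}{\prod_{(i,i')\in\lambda}(\kappa+i'-i)} .$$
Divide \eqref{scaled} by $\Delta(z)$, and then by its value at $z=0$. The gamma factors in \eqref{Jn} tend to $1$, and $L\sim N\log n$. This proves the limit formula.

On the hyperplane $\sum z_i=0$ one has $s_{(2)}=-s_{(1,1)}=p_2/2$. So the coefficient of $p_2/2$ in the limit is
$$\frac{k'(k'+1)}{2\kappa(\kappa+1)}-\frac{k'(k'-1)}{2\kappa(\kappa-1)}=\frac{k'(\kappa-k')}{\kappa(\kappa^2-1)} .$$
Finally, $\kappa-k'=j-N\ne0$. \qed
\end{enumerate}

\pph \textbf{Proof of Theorem \ref{sine} for $0<N<3$.}
Here $k=2$ and $j=1$, the weight is \eqref{fab}, and $\phi$ is near $0$. Apply Lemma \ref{plana} with $m_\pm=0$ and $c=-1/2$. The single mode cancels in $U=S_\alpha-S_{-\alpha}$. From
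$$\frac1{E-1}=\frac{\cot\pi(s-x)}{2\ii}-\frac12$$
we get
$$U(\tau)=-\frac{\sin2\pi\alpha}{2\ii}\int_{c-\ii\infty}^{c+\ii\infty}g(s)e^{s\tau}ds,\qquad
g(s)=\frac{f(s)}{\sin\pi(s-\alpha)\sin\pi(s+\alpha)} .$$
To the left of the line of integration, the zeros of the sines are cancelled by those of $1/\Gamma(1+s\pm\alpha)$. So $g$ is holomorphic there off $(-\infty,-1]$. Near $s=-1$,
$$g(s)=-\frac{f^*}{\sin^2\pi\alpha}(s+1)^{N-4}\bigl(1+O(s+1)\bigr),\qquad
f^*=\frac1{\Gamma(\alpha)\Gamma(-\alpha)\Gamma(\beta)\Gamma(-\beta)}\ne0 .$$
Deform the path as in \ref{below}(ii). Hankel's formula gives
$$U(\tau)=\frac{2\pi f^*}{\Gamma(4-N)}\,\cot\pi\alpha\cdot e^{-\tau}L^{3-N}\bigl(1+o(1)\bigr),$$
and in the same way $U'=O(|U|)$. By Lemmas \ref{modes} and \ref{plana},
$$W\bigl((\alpha,-\alpha);\tau\bigr)=U'S_{-\alpha}-US'_{-\alpha}=-U(\tau)\Phi'(\tau)\bigl(1+o(1)\bigr).$$
So \ref{extract} gives $W_n(\alpha,-\alpha)=I_n(\cot\pi\alpha+o(1))$ with $I_n\ne0$. The weight and $f^*$ are symmetric in $\alpha$ and $\beta$. Hence the same formula holds for $\beta$, with the same $I_n$. \qed

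\section{Flag varieties and a toric fivefold} \label{fano}

We return to a Fano manifold $X$ of index $r$ and dimension $d$, with the notation of \ref{intro}. Let $C$ be the operator of small quantum multiplication by $c_1(X)$ at $t=1$, acting on the even cohomology. Let $T$ be its spectral radius. Let $T'$ be the largest modulus less than $T$ of an eigenvalue, with $T'=0$ if there is none.

\pph \textbf{Results used.}
\emph{Property $\OO$} says that $T$ is a simple eigenvalue of $C$, and that every eigenvalue of modulus $T$ is $T$ times an $r$--th root of unity. If $X$ satisfies Property $\OO$ and Gamma conjecture~I, then by \cite[Prop.~3.8]{GI19}
\begin{equation}\label{Jasym}
J(t)=K_0\,t^{-d/2}e^{Tt}\bigl(\hG_X+O(1/t)\bigr)\qquad(t\to+\infty),
\end{equation}
with a constant $K_0\ne0$. Every flag variety $G/P$ of a simple group satisfies Property $\OO$, by Cheong and Li \cite{CL17}, and Gamma conjecture~I, by Chow \cite[Thm.~1.3]{Cho25}.

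\pph \textbf{Theorem.} \label{flags}
Suppose that $X$ satisfies Property $\OO$ and Gamma conjecture~I. Then $\langle\pt,J_n\rangle\ne0$ for large $n$. For every primitive $\gamma$ and every $\varepsilon>0$,
$$\frac{\langle\gamma,J_n\rangle}{\langle\pt,J_n\rangle}=\langle\gamma,\hG_X\rangle+O\Bigl(\bigl((T'/T)^r+\varepsilon\bigr)^n\Bigr).$$

\pph \textbf{Corollary.} Gamma conjecture~I$'$ and Galkin's conjecture hold for all flag varieties. The Ap\'ery limit of a primitive class in $H_{2m}(G/P,\Q)$ is a rational polynomial in $\zeta(2),\dots,\zeta(m)$, homogeneous of weight $m$.

\medskip
\textbf{Proof of the corollary.} Modulo $c_1$, one has
$$\log\hG_X=\sum_{m\ge2}(-1)^m(m-1)!\,\zeta(m)\operatorname{ch}_m(T_X). \qed$$

\medskip
The proof of \ref{flags} combines a first order vector recurrence, the classical argument of Poincar\'e on dominant solutions, and an estimate for the Casoratian as in Ap\'ery's proof.

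\pph \textbf{Proof of Theorem \ref{flags}.}
\begin{enumerate}
\item Identify $\gamma$ with its Poincar\'e dual. Define $s(t)=\sum s_nt^{rn}$ by
$$(s(t),\chi)=(\gamma,\chi)+\sum_{\beta\ne0}t^{c_1\cdot\beta}\Bigl\langle\frac{\gamma}{1-\psi},\chi\Bigr\rangle_{0,2,\beta}$$
for all classes $\chi$. Since $c_1\cup\gamma=0$, this is a solution of the quantum differential equation $t\,ds/dt=c_1\star_ts$, and $(s_n,1)=\langle\gamma,J_n\rangle$ \cite{Giv96}.

Let $s_{n,m}$ be the component of $s_n$ in $H^{2m}$, and put $Y_\nu=\sum_{rn+m=\nu}s_{n,m}$. Let $\mu$ act on $H^{2m}$ as multiplication by $m$. The quantum product is graded, so the equation becomes
$$(\nu-\mu)Y_\nu=CY_{\nu-1}.$$
Put $V=\bigoplus_{m\equiv d\ (r)}H^{2m}$ and $y_n=n!^{\,r}\,Y_{rn+d}\in V$. Iterating $r$ times gives
\begin{equation}\label{rec}
y_n=A_ny_{n-1},\qquad A_n=A+O(1/n),\qquad A=(C/r)^r|_V,
\end{equation}
where $A_n$ does not depend on $\gamma$. Let $x_n$ be the same sequence for $\gamma=\pt$. Then
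$$u_n:=(x_n,1)=n!^{\,r}\langle\pt,J_n\rangle,\qquad v_n:=(y_n,1)=n!^{\,r}\langle\gamma,J_n\rangle .$$

\item Put $\lambda=(T/r)^r$ and $\lambda'=(T'/r)^r$. The operator $C$ raises the $\Z/r$--grading by one, so it is conjugate to $e^{2\pi\ii/r}C$. By Property $\OO$, the eigenvalue $T^r$ of $C^r$ has multiplicity $r$. The operator $C$ permutes the graded pieces of the corresponding generalized eigenspace cyclically and invertibly, so each piece is a line. Thus $\lambda$ is a simple eigenvalue of $A$, and the other eigenvalues have modulus at most $\lambda'$.

The $T$--eigenline of $C$ is a direct factor of the quantum cohomology algebra. So it is spanned by an idempotent $\epsilon$, and $(\epsilon,1)=(\epsilon,\epsilon)\ne0$. The component of $\epsilon$ in $V$ has the same pairing with $1$. Hence the functional $(\,\cdot\,,1)$ does not vanish on the $\lambda$--eigenline of $A$.

\item For $t,\Lambda>0$ we have
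\begin{equation}\label{series}
\sum_n\frac{\Lambda^nt^{rn}}{n!^{\,r}}\le\exp\bigl(r\Lambda^{1/r}t\bigr).
\end{equation}
By \eqref{Jasym}, therefore, $u_n$ is not $O(\Lambda^n)$ for any $\Lambda<\lambda$.

Fix $\Lambda\in(\lambda',\lambda)$. Write $x_n=x_n^++x_n^-$ along the $\lambda$--eigenline and its invariant complement. Choose a norm in which $A$ has norm at most $\Lambda$ on the complement. By \eqref{rec},
$$\|x_n^+\|=\lambda\|x_{n-1}^+\|+o(\|x_{n-1}\|),\qquad
\|x_n^-\|\le\Lambda\|x_{n-1}^-\|+o(\|x_{n-1}\|).$$
If $\|x^+_n\|\le\|x_n^-\|$ for all large $n$, then $\|x_n\|\le(\Lambda+o(1))^n$, which we have excluded. So the opposite inequality holds for some large $n$, and it then persists. The ratio $q_n=\|x_n^-\|/\|x_n^+\|$ satisfies $q_n\le(\Lambda/\lambda)q_{n-1}+o(1)$, so it tends to $0$. With (ii), this shows that $u_n\ne0$ for large $n$ and that $|u_n|^{1/n}\to\lambda$.

\item The spectral radius of $\wedge^2A$ is at most $\lambda\lambda'$. So $x_n\wedge y_n=O((\lambda\lambda'+\varepsilon)^n)$ for every $\varepsilon>0$. The Casoratian $u_nv_{n+1}-u_{n+1}v_n$ is a uniformly bounded linear function of $x_n\wedge y_n$. Hence, for every $\varepsilon>0$,
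$$\frac{v_{n+1}}{u_{n+1}}-\frac{v_n}{u_n}=O\bigl((\lambda'/\lambda+\varepsilon)^n\bigr).$$
So $v_n/u_n$ tends to a limit $\ell$ at the asserted rate, and $v_n-\ell u_n=O(\Lambda^n)$.

By \eqref{series}, $\langle\gamma-\ell\,\pt,J(t)\rangle=O(e^{T''t})$ with $T''<T$. Comparison with \eqref{Jasym} gives $\ell=\langle\gamma,\hG_X\rangle$. \qed
\end{enumerate}

\pph \textbf{Theorem.}
There are a toric Fano fivefold $X$ and a primitive class $\gamma\in H_2(X,\Z)$ such that $\langle\pt,J_n\rangle>0$ for $n\ge18$ and
$$\Bigl|\frac{\langle\gamma,J_n\rangle}{\langle\pt,J_n\rangle}\Bigr|\ge(27/7)^{n+o(n)}.$$
Thus Gamma conjecture~I$'$ and Galkin's conjecture fail for $X$.

\prf The $\PP^1$--bundles of \cite{GHIKLS24} contain a divisor with a very negative normal bundle. We use a $\PP^2$--bundle with the same feature, because it makes all the large terms have one sign.

Let $X$ be the toric $\PP^2$--bundle over $\PP^3$ whose seven toric divisors have the classes
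$$h,\ h,\ h,\ h,\ \xi,\ \xi,\ F=\xi-3h .$$
Its nef cone is spanned by $h$ and $\xi$. The class $c_1=h+3\xi$ is ample, and $r=1$. Givental's mirror theorem for toric Fano manifolds \cite{Giv98} gives
$$J_n=\sum_{\substack{u,v\ge0\\u+3v=n}}\frac{1}{\prod_{l=1}^u(h+l)^4\prod_{l=1}^v(\xi+l)^2}\cdot\frac{\prod_{l\le0}(F+l)}{\prod_{l\le v-3u}(F+l)} .$$
Define $\gamma$ by $\langle\gamma,h\rangle=3$ and $\langle\gamma,\xi\rangle=-1$. It is primitive, and $\langle\gamma,F\rangle=-10$.

The terms with $v<3u$ are divisible by $F$. Therefore
$$n!\,\langle\pt,J_n\rangle=\sum_{u+3v=n,\ v\ge3u}\frac{n!}{u!^4\,v!^2\,(v-3u)!}\le7^n,$$
since the summands are distinct multinomial coefficients with seven parts. The sum is nonempty for $n\ge18$, because every such $n$ is a nonnegative integral combination of $10$ and $3$.

In $n!\,\langle\gamma,J_n\rangle$, the terms with $v\ge3u$ are the same multinomial coefficients multiplied by combinations of harmonic numbers. They contribute $O(7^n\log n)$. A term with $v<3u$ contributes
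$$10\,(-1)^{3u-v}\,\frac{n!\,(3u-v-1)!}{u!^4\,v!^2}.$$
Since $3u-v\equiv u+3v=n\pmod2$, all these contributions have the same sign. The one with $(u,v)=(n,0)$ has modulus $10\,(3n-1)!/n!^3=27^{n+o(n)}$. \qed

\begin{thebibliography}{GHIKLS24}

\bibitem[BCK05]{BCK05}
A.~Bertram, I.~Ciocan-Fontanine, and B.~Kim, \emph{Two proofs of a conjecture of Hori and Vafa}, Duke Math. J. \textbf{126} (2005), 101--136.

\bibitem[Cho25]{Cho25}
C.~H. Chow, \emph{Gamma conjecture I for flag varieties}, arXiv:2501.13221.

\bibitem[CL17]{CL17}
D.~Cheong and C.~Li, \emph{On the conjecture $\mathcal O$ of GGI for $G/P$}, Adv. Math. \textbf{306} (2017), 704--721.

\bibitem[Gal16]{Gal16}
S.~Galkin, \emph{Ap\'ery constants of homogeneous varieties}, arXiv:1604.04652.

\bibitem[Ger12]{Ger12}
S.~Gerhold, \emph{Asymptotics for a variant of the Mittag-Leffler function}, Integral Transforms Spec. Funct. \textbf{23} (2012), 397--403.

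\bibitem[GGI16]{GGI16}
S.~Galkin, V.~Golyshev, and H.~Iritani, \emph{Gamma classes and quantum cohomology of Fano manifolds: Gamma conjectures}, Duke Math. J. \textbf{165} (2016), 2005--2077.

\bibitem[GHIKLS24]{GHIKLS24}
S.~Galkin, J.~Hu, H.~Iritani, H.~Ke, C.~Li, and Z.~Su, \emph{Revisiting Gamma conjecture I: counterexamples and modifications}, arXiv:2405.16979.

\bibitem[GI19]{GI19}
S.~Galkin and H.~Iritani, \emph{Gamma conjecture via mirror symmetry}, Adv. Stud. Pure Math. \textbf{83} (2019), 55--115; arXiv:1508.00719.

\bibitem[Giv96]{Giv96}
A.~Givental, \emph{Equivariant Gromov--Witten invariants}, Internat. Math. Res. Notices (1996), no.~13, 613--663.

\bibitem[Giv98]{Giv98}
A.~Givental, \emph{A mirror theorem for toric complete intersections}, Topological field theory, primitive forms and related topics, Progr. Math. \textbf{160}, Birkh\"auser, 1998, 141--175.

\bibitem[GKS20]{GKS20}
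V.~Golyshev, M.~Kerr, and T.~Sasaki, \emph{Ap\'ery extensions}, arXiv:2009.14762.

\bibitem[Gol09]{Gol09}
V.~Golyshev, \emph{Deresonating a Tate period}, arXiv preprint, August 2009.

\bibitem[GSZ19]{GSZ19}
V.~Golyshev, D.~van Straten, and D.~Zagier, \emph{Dimensional interpolation and the Selberg integral}, arXiv:1906.00071.

\bibitem[GZ16]{GZ16}
V.~Golyshev and D.~Zagier, \emph{Proof of the gamma conjecture for Fano 3-folds of Picard rank 1}, Izv. Math. \textbf{80} (2016), 24--49.

\bibitem[Hau25]{Hau25}
C.~Hau, \emph{Continuous and discrete asymptotic behaviours of the $J$-function of a Fano manifold}, arXiv:2503.06570.

\bibitem[Olv74]{Olv74}
F.~W.~J. Olver, \emph{Asymptotics and special functions}, Academic Press, 1974.

\end{thebibliography}

\end{document}
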